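\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Optimal lower bound on the growth rate]{The optimal lower bound on growth of non-elementary subgroups in relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a finite symmetric set generating a torsion-free non-elementary subgroup of a relatively hyperbolic group $G$, with exponential growth rate $\lambda$. We prove that $\sharp S\le \lambda(\lambda-1)/2+C(G)$, and that this is optimal up to the additive constant. We also find the sharp dependence on the rank of the subgroup, show that nearly extremal sets lie almost entirely in one elementary subgroup, and treat subgroups with torsion.
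\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results and background}
For a group $H$ with a finite symmetric generating set $S$, write $S^{\le m}$ for the ball of radius $m$ in the word metric, and put
$$\lambda(H,S):=\lim_{m\to\infty}(\sharp S^{\le m})^{1/m},\qquad \omega(H,S):=\log\lambda(H,S).$$
Throughout, $G$ is a non-elementary relatively hyperbolic group. A subgroup is \textit{elementary} if it has at most two limit points.

Cui, Jiang and Yang \cite[Theorem 1.1]{CJY} found a constant $\kappa=\kappa(G)>0$ such that $\omega(H,S)\ge\kappa\log\sharp S$ for all non-elementary $H\le G$ and all $S$. For hyperbolic $G$, a theorem of Delzant and Steenbock \cite{DS} gives $\lambda(H,S)\ge\sqrt{\alpha\,\sharp S}$ with a small constant $\alpha=\alpha(G)>0$. The square root is needed because of the sets
\begin{equation}\label{SafinEQ}
\{a^{\pm1},\dots,a^{\pm M},\,c_1^{\pm1},\dots,c_r^{\pm1}\},
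\end{equation}
which go back to Safin \cite{Saf}. In this paper we determine the true lower bound. For torsion-free subgroups, neither its leading term nor its second term depends on $G$.

\begin{thm}\label{MainThm}
There exists $C=C(G)$ with the following property. If $H\le G$ is torsion-free and non-elementary, $S$ is a finite symmetric generating set of $H$, and $\lambda=\lambda(H,S)$, then
$$\sharp S\le\frac{\lambda(\lambda-1)}{2}+C.$$
This is optimal up to the value of $C$: the fundamental group of the Gieseking manifold has arbitrarily large symmetric generating sets with $\sharp S\ge\lambda(\lambda-1)/2-O(1)$.
\end{thm}

Thus $\lambda\ge\sqrt{2\sharp S}+\frac12-O((\sharp S)^{-1/2})$. In particular, one can take $\kappa=1/2$ for such $H$ as soon as $\sharp S\ge 2C$.

\begin{rem}
The inequality fails in the presence of torsion. Let $G=P*\langle b\mid b^2\rangle$, where $P$ is finitely generated and has finite subgroups $K$ of arbitrarily large order. For $S=KbK$ we have $\lambda=\sharp K-1$ and $\sharp S=(\lambda+1)^2$.
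\end{rem}

The bound improves when $H$ needs many generators. The \textit{relative rank} $r(H)$ is the least number of elements which generate $H$ together with some elementary subgroup of $H$. For a subgroup $E$, let $q(S,E)$ be the number of left cosets of $E$ meeting $S\cup\{1\}$.

\begin{thm}\label{RankThm}
There exists $C=C(G)$ such that, for $H,S,\lambda$ as in Theorem \ref{MainThm} and $r=r(H)$, either $\lambda\ge\sharp S/C$, or there is a maximal elementary subgroup $E$ of $G$ for which $q=q(S,E)$ satisfies
$$\lambda\ge\sqrt{2r\,\sharp S}+\frac qC,\qquad q>2r,\qquad \sharp(S\setminus E)<q^2.$$
\end{thm}

This contains a stability statement. If $\lambda<\sharp S/C$ and $\lambda\le\sqrt{2r\,\sharp S}+t$, then all but $(Ct)^2$ elements of $S$ lie in a single elementary subgroup, as in (\ref{SafinEQ}).

To see how precise the theorem is for an individual subgroup, define
$$\lambda_H(n):=\inf\{\lambda(H,S): S=S^{-1},\ \langle S\rangle=H,\ n\le\sharp S<\infty\}.$$

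\begin{cor}\label{HypCor}
If $G$ is hyperbolic, there exists $C=C(G)$ such that for every torsion-free non-elementary subgroup $H$ of rank $r+1$ and every $n\ge Cr$,
$$\sqrt{2rn}+\frac rC\le\lambda_H(n)\le\sqrt{2rn}+r.$$
In particular, the rank of $H$ equals $1+\lim_{n\to\infty}\lambda_H(n)^2/2n$.
\end{cor}

When torsion is allowed, the number $2r$ is replaced by a weighted count. Let $E$ be a maximal elementary subgroup of $G$, and $K=E\cap H$. Put
$$\rho(S,E):=\sum_{KbK}\frac1{\sharp(K\cap bKb^{-1})},$$
where the sum runs over the double cosets $KbK\neq K$ meeting $S$. The denominators are bounded in terms of $G$ by Lemma \ref{ProjLem}. Let $\rho(H)$ be the least value of $\rho(S,E)$ over all $S$ and all $E$ with $E\cap H$ infinite.

\begin{thm}\label{TorsionThm}
Let $H\le G$ be finitely generated and non-elementary.
\begin{enumerate}
\item There exists $C=C(G)$ such that for every finite symmetric generating set $S$ of $H$, either $\lambda=\lambda(H,S)$ is at least $\sharp S/C$, or some maximal elementary subgroup $E$ of $G$ satisfies
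$$q(S,E)\le2\lambda,\qquad \sharp S\le\frac{\lambda^2}{\rho(S,E)}+C\lambda.$$
\item Assume that the maximal parabolic subgroups of $G$ are finitely generated and virtually nilpotent. Then $\lambda_H(n)\sim\sqrt{\rho(H)\,n}$ as $n\to\infty$. If moreover $H$ is torsion-free, then $\lambda_H(n)=\sqrt{2r(H)\,n}+O_H(1)$.
\end{enumerate}
\end{thm}

\begin{rem}
Assertion (1) implies the theorem of \cite{CJY}. Indeed, it gives $\sharp S\le C'\lambda^2$ with $C'=C'(G)$. Applying this to $S^{\le m}$ for a fixed $m\ge2C'$ yields $\lambda^{2m}\ge2$, so $C'$ is at most a fixed power of $\lambda$.
\end{rem}

\subsection{Connection with other works}
Lower bounds in terms of $\sharp S$ were first obtained for hyperbolic groups by Arzhantseva and Lysenok \cite{AL}. Their method, which is also that of \cite{CJY}, finds a free basis in a bounded power of $S$ and therefore loses a factor in the exponent.

The estimate $\sharp U^m\ge(\alpha\,\sharp U)^{\lfloor(m+1)/2\rfloor}$ is due to Safin \cite{Saf} in free groups and to Delzant and Steenbock \cite{DS} in hyperbolic groups. Button \cite{But} treated triple products in free products. Under a displacement hypothesis, the estimate holds for acylindrical actions on hyperbolic spaces with a logarithmic loss \cite{DS}, which Kerr \cite{Kerr} removed for quasi-trees. Wan and Yang \cite{WY} extended the result of \cite{CJY} to non-symmetric sets. These works do not identify the best constant in the growth rate. At the opposite end of the range, Fujiwara, Kim and Tanaka \cite{FKT} showed that (\ref{SafinEQ}) with $M=2$ gives the second smallest growth rate of a free group.

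Our results concern growth rates of symmetric sets, rather than individual powers of arbitrary sets. We also leave open the best constant in Theorem \ref{RankThm} when $\sharp S$ is comparable to $r(H)$.

The proof has two steps. First, if $\lambda$ is much smaller than $\sharp S$, then $S$ meets few cosets of some elementary subgroup $E$. As in \cite{Saf,DS}, the reason is that long overlaps force periodicity; we produce the overlaps by random sampling. Second, we count points of $G/E$ instead of constructing free subgroups. Here the projection axioms of Bestvina, Bromberg and Fujiwara \cite{BBF} confine all geometric losses to additive error terms.

\textbf{Structure of the paper.} Section \ref{PrelimSection} sets up the geometry of elementary subgroups with uniform constants. The two steps are carried out in Sections \ref{CosetSection} and \ref{CountSection}. The lower bounds are deduced in Section \ref{ProofSection}, and the matching examples are given in Section \ref{ExampleSection}.

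\section{Preliminary}\label{PrelimSection}

\subsection{Hyperbolic spaces and relatively hyperbolic groups}
We use the definition by cusp-uniform actions \cite{Bow}. Thus $G$ acts properly by isometries on a proper geodesic $\delta$-hyperbolic space $(X,d)$, where $\delta\ge1$. There is an invariant family $\mathbb U$ of disjoint open horoballs, centered at the parabolic points and forming finitely many orbits, and $G$ acts cocompactly on the complement $X(\mathbb U)$ of their union. For a hyperbolic group we take $\mathbb U=\emptyset$. Until Section \ref{ExampleSection}, constants implied by $O(\cdot)$ depend only on these data.

Write $\langle x,y\rangle_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. We choose $\delta$ so that
$$\langle x,y\rangle_o\ge\min\{\langle x,z\rangle_o,\langle z,y\rangle_o\}-\delta,$$
and so that points of $[o,x]$ and $[o,y]$ at a common distance $h\le\langle x,y\rangle_o$ from $o$ are $\delta$-close. The following facts are standard; see \cite{CDP,Bow}.

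\begin{itemize}
\item[(H1)] (Tree approximation.) The union of the geodesics between at most five points maps to a tree with additive distortion $O(1)$.
\item[(H2)] Let $\pi_Q$ be the nearest point projection to a closed $O(1)$-quasi-convex set $Q$. There is $c_0=O(1)$ such that if $x'\in\pi_Q(x)$, $y'\in\pi_Q(y)$ and $d(x',y')>c_0$, then $[x,y]$ passes within $c_0$ of $x'$ and of $y'$, and $d(x,y)>d(x,x')$.
\item[(H3)] If $d(p,gp)\ge2\langle g^{-1}p,gp\rangle_p+6\delta$ for some $p$, then $g$ is loxodromic.
\item[(H4)] Horoballs are $O(1)$-quasi-convex. The midpoint of a geodesic of length $\ell$ in $U\in\mathbb U$ is at distance at least $\ell/2-O(1)$ from $X\setminus U$. The $R$-neighborhoods of two distinct horoballs meet in a set of diameter bounded in terms of $R$.
\item[(H5)] For each $R$ there is $M(R)$ such that, if $d(p,X(\mathbb U))\le R$, at most $M(R)$ elements of $G$ move $p$ by at most $R$.
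\end{itemize}

\subsection{Elementary subgroups}
For a loxodromic element $g$, the stabilizer $E(g)$ of its pair of fixed points is virtually cyclic. By the \textit{maximal elementary subgroups} we mean the groups $E(g)$ and the stabilizers of horoballs; they form a collection $\mathcal E$. Every infinite elementary subgroup lies in a member of $\mathcal E$, and a loxodromic element lies in exactly one.

The next lemma is a large scale Margulis lemma, proved by the usual commutator argument.

\begin{lem}\label{MargulisLem}
There exist $\epsilon>0$ and, for each $R\ge0$, an integer $N_R$ such that for all $x,y\in X$ the set
$$F=\{g\in G:\ \max\{d(x,gx),d(y,gy)\}\le\epsilon\, d(x,y)+R\}$$
has at most $N_R$ elements or is contained in a member of $\mathcal E$.
\end{lem}

\begin{proof}
Let $L=d(x,y)$ and parametrize $[x,y]$ by $\gamma:[-L/2,L/2]\to X$. By (H1) there is $c=O(1)$ with the following property for large $L$. If $g$ moves $x$ and $y$ by at most $\Delta\le L/20$, then for some number $t(g)$ with $|t(g)|\le\Delta$,
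\begin{equation}\label{TranslEQ}
d\big(g\gamma(s),\gamma(s+t(g))\big)\le c\qquad\text{for }|s|\le L/3.
\end{equation}
Put $M=M(4c)$ and $\epsilon=1/(40M)$.

Suppose that $L$ is bounded in terms of $R$, and let $R'=\epsilon L+R$. If $d(x,X(\mathbb U))\le R'$, then (H5) bounds $\sharp F$. Otherwise the ball of radius $R'$ about $x$ lies in one horoball, which $F$ must preserve. We may therefore assume that $L$ is large and $R\le\epsilon L$.

If $\gamma[-L/10,L/10]$ lies in a horoball, then $\gamma(0)$ has depth at least $L/10-O(1)>2\epsilon L+c$ by (H4), and again $F$ preserves this horoball. So assume that this subsegment contains a point $p=\gamma(s_0)\in X(\mathbb U)$. By (\ref{TranslEQ}) we have $\langle g^{-1}p,gp\rangle_p\le2c$ for $g\in F$. Hence either $\sharp F\le M(4c+6\delta)$, or $F$ contains a loxodromic element $g$ by (H3).

In the latter case let $h\in F$ and $0\le i\le M$. Then (\ref{TranslEQ}) applies to $h$ and to $g^i$, so both $hg^ip$ and $g^ihp$ are within $2c$ of $\gamma(s_0+t(h)+t(g^i))$. Thus each of the elements $h^{-1}g^{-i}hg^i$ moves $p$ by at most $4c$, and two of them coincide. It follows that $h$ commutes with a nontrivial power of $g$. So $F\subset E(g)$.
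\end{proof}

We need the projection axioms of \cite{BBF} in a form which is uniform over $\mathcal E$.

\begin{lem}\label{ProjLem}
There is an integer $N=N(G)$ with the following property. For each $E\in\mathcal E$, the set $V=G/E$ carries a $G$-invariant family of functions $d_u(v,w)\ge0$, defined for $u\in V$ and $v,w\in V\setminus\{u\}$, such that each $d_u$ is symmetric, satisfies the triangle inequality, and:
\begin{itemize}
\item[(P1)] $d_u(v,v)\le1$;
\item[(P2)] if $u,v,w$ are distinct and $d_u(v,w)>1$, then $d_v(u,w)\le1$;
\item[(P3)] for $v,w\ne u$, at most $N$ elements $g\in G$ satisfy $gu=u$ and $d_u(gv,w)\le8$.
\end{itemize}
In particular, at most $N$ elements of $G$ fix two given distinct points of $V$.
\end{lem}

\begin{proof}
If $E$ is parabolic, let $Q$ be the closure of its horoball and put $\tau=0$. Otherwise let $Q$ be the union of the geodesic lines joining the two limit points of $E$. In this case the subgroup $E^+$ fixing both points has index at most $2$. The signed stable translation length is a homomorphism $t$ from $E^+$ onto a group $\tau\mathbb Z$ with $\tau>0$, and $d(x,ex)=|t(e)|+O(1)$ for $x\in Q$ and $e\in E^+$. We record two facts.

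(a) \emph{The number of $e\in E$ moving a given $x\in Q$ by at most $R(\tau+1)$ is bounded in terms of $R$, provided that $x\in X(\mathbb U)$ in the parabolic case.} In the parabolic case this is (H5). In the other case, a geodesic line cannot lie in a horoball, so $Q$ meets $X(\mathbb U)$. By (H5), only $O(1)$ elements of $E^+$ have $|t(e)|\le1$. The fact follows, since the values of $t$ in an interval of length $O((R+1)(\tau+1))$ are covered by $O(R+1)$ unit intervals.

(b) \emph{There is $\theta_0=O(\tau+1)$ such that $\diam\pi_Q(gQ)\le\theta_0$ for all $g\notin E$.} Let $x,y\in\pi_Q(gQ)$ with $d(x,y)>c_0$. By (H2), both points are within $O(1)$ of $gQ$. In the parabolic case we conclude by (H4). Otherwise take $h\in E^+$ with $t(h)=\tau$. The elements $1,h,\dots,h^{N_0}$ and $ghg^{-1}$ move $x$ and $y$ by at most $N_0\tau+O(1)$. If this were at most $\epsilon\,d(x,y)$, Lemma \ref{MargulisLem} would give $ghg^{-1}\in E$, and hence $g\in E$.

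For $u=gE$ put $Q_u=gQ$ and $\pi_u=\pi_{Q_u}$. Let $\theta=2\theta_0+c_0$ and define
$$d_u(v,w):=\theta^{-1}\diam\big(\pi_u(Q_v)\cup\pi_u(Q_w)\big).$$
Then (P1) follows from (b). For (P2), take $x\in Q_w$, $a\in\pi_u(x)$ and $b\in\pi_v(x)$. If $d_u(v,w)>1$, then $a$ is more than $c_0$ away from $\pi_u(b)$, so $d(x,b)>d(x,a)$ by (H2). In the same way $d_v(u,w)>1$ would give $d(x,a)>d(x,b)$.

For (P3), fix $x\in\pi_u(Q_v)$. In the parabolic case $x$ lies on the frontier of a horoball, hence in $X(\mathbb U)$. If $g,g'$ are as in (P3), then $g^{-1}g'$ fixes $u$ and moves $x$ by at most $16\theta$. Now apply (a).
\end{proof}

\section{Small products and elementary cosets}\label{CosetSection}

This section finds the subgroup $E$ appearing in the theorems.

\begin{prop}\label{CosetProp}
For each $\eta>0$ there exists $C_\eta=C_\eta(G)$ such that for all finite non-empty $T,Y\subset G$, some $E\in\mathcal E$ satisfies
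$$\sharp(TE/E)\le\eta\,\sharp T+C_\eta\frac{\sharp(TY)}{\sharp Y}.$$
\end{prop}

Fix a basepoint $o\in X$. We first prove a coarse version of the fact that a finite tree without vertices of degree two has at most twice as many edges as leaves. Compare the linear bound for convex hulls in \cite{BE}.

\begin{defn}
Let $Z\subset X$ and $L\ge0$. A point $p$ is an \textit{$L$-fork} of $Z$ if there are $u,v\in Z$ with $p\in[o,u]$ and $\langle u,v\rangle_o\le d(o,p)\le\langle u,v\rangle_o+L$.
\end{defn}

\begin{lem}\label{ForkLem}
The $L$-forks of a finite set $Z$ lie in the $\delta$-neighborhood of a union of at most $5\sharp Z$ geodesic segments of length at most $\ell:=L+4\delta$.
\end{lem}

\begin{proof}
The forks with $u=v$ are the points of $Z$, which account for $\sharp Z$ segments. Put $(u|v)=\langle u,v\rangle_o$ for $u\ne v$ and $(u|u)=\infty$; the hyperbolicity inequality remains true. Let $Z_j=\emptyset$ for $j\le0$. For $j\ge1$, let $Z_j\supset Z_{j-1}$ be a maximal subset of $Z$ in which distinct points satisfy $(w|w')<j\ell$.

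Let $Z_j^*$ consist of the points $w\in Z_j$ having a \emph{partner}, that is, a point $w'\in Z_j\setminus\{w\}$ with $(w|w')\ge(j-2)\ell+\delta$. A point of $Z_{j-2}$ has no partner in $Z_{j-2}$, and two points of $Z_{j-2}$ cannot share a partner. Hence $\sharp Z_j^*\le2\sharp(Z_j\setminus Z_{j-2})$, and $\sum_j\sharp Z_j^*\le4\sharp Z$. For each $j$ and each $w\in Z_j^*$, select the part of $[o,w]$ whose distance from $o$ lies between $(j-1)\ell-\delta$ and $j\ell-\delta$.

Let $p$ be a fork defined by $u\ne v$. Put $h=d(o,p)$ and choose $j$ with $(j-1)\ell\le h+\delta<j\ell$. By maximality there are $u',v'\in Z_j$ with $(u|u'),(v|v')\ge j\ell$. They are distinct because $(u|v)\le h<j\ell-\delta$. Moreover
$$(u'|v')\ge h-L-2\delta\ge(j-2)\ell+\delta,$$
so $u'\in Z_j^*$. Since $\langle u,u'\rangle_o\ge h$, the point $p$ is $\delta$-close to the segment selected for $j$ and $u'$.
\end{proof}

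\begin{proof}[Proof of Proposition \ref{CosetProp}]
Fix an integer $J\ge4+4/\eta$ and put $\mu=(120J)^{-2}$. We begin by finding a segment whose translates are likely to end near a fork.

\begin{claim}
There exist $c=O(1)$, points $x,y\in X$ at some distance $L\ge0$, and sets $T_1,T_2\subset T$ covering all but $\eta\,\sharp T$ elements of $T$, such that each $t\in T_1$ satisfies:
\begin{enumerate}
\item[(i)] $tx$ is within $c$ of $[o,ty]$;
\item[(ii)] for a proportion at least $\mu$ of the triples $(u,v,w)\in Y^3$, the point $ty$ is within $c$ of an $L$-fork of $\{tuo,tvo,two\}$.
\end{enumerate}
The same holds for $t\in T_2$ with $x$ and $y$ exchanged.
\end{claim}

\begin{proof}[Proof of the Claim]
Any five points of a tree can be labeled $a,b,u,v,w$ so that the projection of $w$ to $[a,b]$ is the center of the tripod $uvw$. Indeed, their span is a possibly degenerate trivalent tree with five leaves, and we take $\{a,u\}$ and $\{b,v\}$ to be its two pairs of neighboring leaves.

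For $a,b\in Y$, parametrize $\gamma=[ao,bo]$ by distance from $ao$, and put $\phi(g)=\langle bo,go\rangle_{ao}$ for $g\in G$. By (H1) and averaging over $Y^5$, we can fix $a,b$ and a set $\Omega\subset Y^3$ of proportion at least $1/120$ such that, for $(u,v,w)\in\Omega$, the point $\gamma(\phi(w))$ is within $O(1)$ of each side of the triangle $uo,vo,wo$. Taking quantiles, choose consecutive closed intervals $I_i=[s_{i-1},s_i]$, $1\le i\le J$, in the domain of $\gamma$, such that each contains $\phi(w)$ for at least $\sharp\Omega/J$ triples of $\Omega$. Let $c_1=O(1)$ be large compared with the error in (H1).

Suppose that some $I_i$ has length at most $c_1$. Take $x=y=\gamma(s_i)$ and $T_1=T_2=T$. In a tree with basepoint $o$, the center of three points is also the center of $o$ and two of them, so it is a $0$-fork. Thus (ii) holds for the triples of $\Omega$ with $\phi(w)\in I_i$, and (i) is trivial.

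Suppose now that all the intervals are longer than $c_1$. A number lies in at most four of the sets $I_{i-1}\cup I_i\cup I_{i+1}$. So for some $3\le i\le J-2$, this set contains $\phi(t^{-1})$ for at most $\eta\,\sharp T$ elements $t\in T$. Take $x=\gamma(s_{i-1})$, $y=\gamma(s_i)$, and
$$T_1=\{t\in T:\phi(t^{-1})<s_{i-2}\},\qquad T_2=\{t\in T:\phi(t^{-1})>s_{i+1}\}.$$
Let $t\in T_1$. A proportion at least $\mu$ of the pairs $(u,v)\in Y^2$ have $\phi(u)\in I_{i+2}$ and $\phi(v)\in I_i$. In an approximating tree, the points $t^{-1}o$, $vo$, $uo$ then project to three distinct points of $\gamma$, in this order. Up to errors $O(1)$, the geodesic from $t^{-1}o$ to $uo$ therefore passes through $x$ and then $y$, and separates from the geodesic to $vo$ between these two points. Translating by $t$ gives (i) and (ii). The argument for $T_2$ is symmetric.
\end{proof}

Let $T_1'$ be a maximal subset of $T_1$ such that the points $ty$, $t\in T_1'$, are pairwise more than $\epsilon L+2(c+\delta)+1$ apart. The $(c+\delta)$-neighborhood of a segment of length $L+4\delta$ contains at most $1+(L+4\delta)/(\epsilon L+1)=O(1)$ of these points. By Lemma \ref{ForkLem}, for any finite $Z\subset X$ only $O(\sharp Z)$ elements $t\in T_1'$ have $ty$ within $c$ of an $L$-fork of $Z$.

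Choose three independent random subsets $R_1,R_2,R_3$ of $TY$, each containing every element independently with probability $1/\sharp Y$. Put $Z=(R_1\cup R_2\cup R_3)o$, so that $\mathbb E\,\sharp Z\le3\sharp(TY)/\sharp Y$. For $t\in T$ and $u\in Y$, the event $R_i\cap tY=\{tu\}$ has probability at least $1/(e\,\sharp Y)$. Hence, by (ii), for each $t\in T_1'$ the point $ty$ is within $c$ of an $L$-fork of $Z$ with probability at least $e^{-3}\mu$. Taking expectations, we obtain
$$\sharp T_1'=O\big(\mu^{-1}\,\sharp(TY)/\sharp Y\big).$$

For each $t\in T_1$ there is $t'\in T_1'$ with $d(ty,t'y)\le\epsilon L+O(1)$. By (i), the points $tx$ and $t'x$ are obtained, up to $O(1)$, by moving $ty$ and $t'y$ a distance $L$ towards $o$. In a tree this does not increase distances, so $d(tx,t'x)\le\epsilon L+O(1)$. Thus $T_1\subset T_1'F$, where $F$ is the set in Lemma \ref{MargulisLem} for some $R=O(1)$. Likewise $T_2\subset T_2'F$, with the same $F$ and the same bound on $\sharp T_2'$. By Lemma \ref{MargulisLem}, the set $F$ meets at most $N_R$ left cosets of some $E\in\mathcal E$. The proposition follows.
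\end{proof}

\section{Counting cosets of an elementary subgroup}\label{CountSection}

Fix $E\in\mathcal E$. Let $V=G/E$, $d_u$ and $N$ be as in Lemma \ref{ProjLem}, and let $v_0\in V$ be the trivial coset.

\subsection{Disjoint territories}
For $u\in V$ and a finite set $W\subset V\setminus\{u\}$, define the \textit{territory}
$$\T_u(W):=\{v\in V\setminus\{u\}: d_u(v,w)>7\text{ for all }w\in W\}.$$
Define $\T_u^\circ(W)\subset\T_u(W)$ in the same way with $8$ in place of $7$. One should think of $W$ as a set of forbidden directions at $u$. The next lemma says that two forbidden directions per point suffice, on average, to make territories disjoint.

\begin{lem}\label{TerritoryLem}
For every finite non-empty $Z\subset V$ there are sets $W_u\subset Z\setminus\{u\}$, $u\in Z$, with $\sum_u\sharp W_u\le2\sharp Z$, such that the territories $\T_u(W_u)$ are disjoint from each other and from $Z$. Moreover $d_{u'}(x,u)\le1$ whenever $x\in\T_u(W_u)$ and $u'\in Z\setminus\{u\}$.
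\end{lem}

\begin{proof}
We order $Z$ by large projections, in the manner of \cite{BBF}. Fix $z\in Z$. For $t\ge3$ and distinct $u,v\in Z\setminus\{z\}$, write $u\prec_tv$ if $d_u(z,v)>t$. For $j\ge2$ we have
\begin{equation}\label{ChainEQ}
u_1\prec_t\dots\prec_tu_j\quad\Longrightarrow\quad u_1\ne u_j\ \text{ and }\ d_{u_1}(z,u_j)>t-1.
\end{equation}
Indeed, for $j\ge3$ induction gives $d_{u_2}(z,u_j)>2$, whereas $d_{u_2}(z,u_1)\le1$ by (P2). So $u_1\neq u_j$ and $d_{u_2}(u_1,u_j)>1$. Then $d_{u_1}(u_2,u_j)\le1$ by (P2), and (\ref{ChainEQ}) follows.

In particular $\prec_3$ has no cycles, and extends to a linear order $<$ on $Z$ with least element $z$. Thus $d_v(z,u)\le3$ whenever $u<v$. For $v\ne z$, let $p(v)$ be the largest $u$ with $u\prec_5v$, or $z$ if there is none. Note that $p(v)<v$. Put $W_u=(\{z\}\cup p^{-1}(u))\setminus\{u\}$, so that $\sum\sharp W_u\le2\sharp Z$. We show that
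\begin{equation}\label{CoverEQ}
\text{for each }v\in Z\setminus\{u\}\text{ there is }w\in W_u\text{ with }d_u(v,w)\le6.
\end{equation}
We may assume that $u=z$ or $d_u(z,v)>6$; in both cases $u<v$. Suppose that an iterate $w=p^i(v)$, $i\ge0$, satisfies $u<w$. Then $d_u(w,v)\le1$. For $i=0$ this is (P1). For $i>0$, we have $d_w(z,v)>4$ by (\ref{ChainEQ}) and $d_w(z,u)\le3$, so $d_w(u,v)>1$ and (P2) applies. It follows that $u=z$ or $u\prec_5w$, and therefore $u\le p(w)$. So the decreasing sequence $p^i(v)$ reaches $u$, and the preceding term proves (\ref{CoverEQ}).

By (\ref{CoverEQ}), the territories miss $Z$. If $x\in\T_u(W_u)$ and $u'\in Z\setminus\{u\}$, then (\ref{CoverEQ}) gives $d_u(x,u')>1$, so $d_{u'}(x,u)\le1$. Applying (\ref{CoverEQ}) at $u'$, we see that $x\notin\T_{u'}(W_{u'})$.
\end{proof}

\subsection{Counting inside one territory}
Let $S$ be a finite symmetric set containing $1$ and generating a non-elementary subgroup $H$. Thus $S^m=S^{\le m}$. Put
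$$K=E\cap H,\qquad n=\sharp S,\qquad q=q(S,E)=\sharp(Sv_0),\qquad \rho=\rho(S,E).$$
The set $S$ meets $q$ left cosets of $K$, and by symmetry $q$ right cosets. Let $B=\{b_1,\dots,b_k\}\subset S$ represent the double cosets of $K$, other than $K$, which meet $S$. Then $1\le k<q$ and $k/N\le\rho\le k$. Let $l$ be the minimum of $kq$ and the number of double cosets other than $K$ which meet $S^2$. Then $k\le l\le kq$.

Property (P3) will be used in the following form: for $u\in V$, a finite set $W\subset V\setminus\{u\}$ and $b\in H\setminus K$,
\begin{equation}\label{BadEQ}
\sharp\{g\in H:\ gv_0=u,\ gbv_0\notin\T_u^\circ(W)\}\le N\,\sharp W.
\end{equation}

If $H$ is torsion-free, then $K$ acts freely on $V\setminus\{v_0\}$ and $\rho=k$. In this case we also have Kemperman's inequality \cite{Kem}: finite non-empty subsets of a torsion-free group satisfy $\sharp(FA)\ge\sharp F+\sharp A-1$.

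\begin{lem}\label{LocalLem}
Let $F\subset H$ be a finite set with $Fv_0=\{u\}$, and let $W\subset V\setminus\{u\}$ be finite. Put $f=\sharp F$, $\beta=\sharp W$ and $\T=\T_u(W)$. Then
\begin{enumerate}
\item at least $n-Nq\beta$ elements $h\in FS$ satisfy $hv_0\in\T\cup\{u\}$;
\item $\sharp(FSv_0\cap\T)\ge q-1-Nk\beta$;
\item $\sharp(FS^2v_0\cap\T)\ge\rho\,\big(n-7Nq(1+\beta)\big)$.
\end{enumerate}
If $H$ is torsion-free, one may add $k(f-1)$ to the right side of (2), and $\frac12(k+l)f$ to the right side of (3).
\end{lem}

\begin{proof}
After a translation, $u=v_0$ and $1\in F\subset K$. Call $h\in H$ \emph{good} if $hv_0\in\T_{v_0}^\circ(W)\cup\{v_0\}$. The set $KS\setminus K$ consists of $q-1$ right cosets of $K$. So by (\ref{BadEQ}), all but $N(q-1)\beta$ elements of $KS$ are good. This proves (1).

Write $Sv_0\setminus\{v_0\}=\bigsqcup_iL_ib_iv_0$, with non-empty sets $L_i\subset K$ and $\sum\sharp L_i=q-1$. By (\ref{BadEQ}), each orbit $Kb_iv_0$ has at most $N\beta$ points outside $\T$. This proves (2). In the torsion-free case the improvement comes from $\sharp(FL_ib_iv_0)\ge\sharp L_i+f-1$.

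For (3), we first show that every finite set $P$ with $1\in P\subset KS$ satisfies
\begin{equation}\label{StepEQ}
\sharp(PBv_0\cap\T)\ge\rho\,\big(\sharp P-2N\,\sharp(Pv_0)-Nq\beta\big).
\end{equation}
Let $P'$ be the set of good elements of $P$. Apply Lemma \ref{TerritoryLem} to $Z=P'v_0$, and then enlarge $W_{v_0}$ by adding $W$. The resulting territories are disjoint, and they all lie in $\T$. This is clear for the territory of $v_0$. If $x$ lies in the territory of $z\ne v_0$, then $d_{v_0}(x,z)\le1$ and $z\in\T^\circ_{v_0}(W)$, so again $x\in\T$.

Fix $i$. By (\ref{BadEQ}), for all but $N(2\sharp Z+\beta)$ elements $h\in P'$, the point $hb_iv_0$ lies in the territory of $hv_0$. Such a point determines $hv_0$, and hence the ordered pair $h\cdot(v_0,b_iv_0)$. This pair determines $i$, and it determines $h$ up to right multiplication by $K\cap b_iKb_i^{-1}$. Summing over $i$ gives (\ref{StepEQ}). The choice $P=S$ proves (3).

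Assume finally that $H$ is torsion-free. Let $A=S\cap K$, and let $S'$ be the union of those sets $S\cap sK$, $s\notin K$, which have at least $4N$ elements. Then $\sharp A+\sharp S'\ge n-4Nq$. Let $j<q$ be the number of right cosets of $K$ meeting $S'$. Kemperman's inequality, applied in each right coset, gives
$$\sharp(FA)\ge\sharp A+f-1,\qquad \Delta:=\sharp(FS'\setminus S')\ge j(f-1).$$
Take $P=FA\sqcup FS'$. A left coset of $K$ which meets $FS'$ but not $S'$ contains at least $4N$ elements of $FS'\setminus S'$. Hence $\sharp(Pv_0)\le q+\Delta/4N$. As $1+j/2\le q$, the inequality (\ref{StepEQ}) yields
\begin{align*}
\sharp(PBv_0\cap\T)&\ge k\big(n-Nq(6+\beta)+f-1+\Delta/2\big)\\
&\ge k\big(n-Nq(7+\beta)\big)+k(1+j/2)f.
\end{align*}

The points just counted lie in at most $k(j+1)$ orbits of $K$, since $P$ meets $j+1$ right cosets. On the other hand, $S^2v_0\setminus\{v_0\}$ meets at least $l$ orbits. So we can choose $\max\{0,l-k(j+1)\}\le kq$ of the latter orbits which miss $PBv_0$. By freeness and (\ref{BadEQ}), each of them contains at least $f-N\beta$ points of $FS^2v_0\cap\T$. This gives at least
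$$\tfrac12\big(l-k(j+1)\big)f-Nkq\beta$$
further points. In the sum of the two contributions $j$ cancels, and the coefficient of $f$ is $\frac12(k+l)$.
\end{proof}

\subsection{Inequalities for the growth rate}

\begin{prop}\label{GrowthProp}
Put $D=21N$, $n'=n-Dq$ and $\lambda=\lambda(H,S)$. Then
\begin{equation}\label{GeneralEQ}
\lambda\ge q-Dk,\qquad\lambda^2\ge\rho\,n'.
\end{equation}
If $H$ is torsion-free, then moreover
\begin{align}
\lambda^2&\ge kn'+(q-Dk)\lambda,\label{ManyEQ}\\
\lambda^2&\ge kn'+\frac{(k+l)\,n'}{2\lambda}.\label{FewEQ}
\end{align}
\end{prop}

\begin{proof}
For $m\ge0$ let $\sigma_m=\sharp S^m$ and $\nu_m=\sharp(S^mv_0)$. Apply Lemma \ref{TerritoryLem} to $Z=S^mv_0$. For each $u\in Z$, apply Lemma \ref{LocalLem} to $W_u$ and $F_u=\{g\in S^m:gv_0=u\}$. The sets $\T_u(W_u)\cup\{u\}$ are disjoint, $\sum\sharp W_u\le2\nu_m$, and $\sum\sharp F_u=\sigma_m$. Summing over $u$, we get
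$$\sigma_{m+1}\ge n'\nu_m,\qquad\nu_{m+1}\ge(q-Dk)\nu_m,\qquad\nu_{m+2}\ge\rho\,n'\nu_m.$$
In the torsion-free case, the last two inequalities improve to
$$\nu_{m+1}\ge(q-Dk)\nu_m+k\sigma_m,\qquad\nu_{m+2}\ge kn'\nu_m+\tfrac12(k+l)\sigma_m.$$

For $x>\lambda$, the sums $\sigma=\sum\sigma_mx^{-m}$ and $\nu=\sum\nu_mx^{-m}$ are finite and positive. They satisfy $x\sigma\ge n'\nu$, $x\nu\ge(q-Dk)\nu$ and $x^2\nu\ge\rho n'\nu$. In the torsion-free case they also satisfy
$$x\nu\ge(q-Dk)\nu+k\sigma,\qquad x^2\nu\ge kn'\nu+\tfrac12(k+l)\sigma.$$
Substitute $\sigma\ge n'\nu/x$, divide by $\nu$, and let $x$ decrease to $\lambda$.
\end{proof}

\section{Proof of the lower bounds}\label{ProofSection}

Adding $1$ to $S$ does not change $\lambda$, $q$ or $\rho$, and does not decrease $\sharp S$. So we assume that $1\in S$ and keep the notation of Section \ref{CountSection}. Put $c=1/(576D)$.

\begin{lem}\label{ChoiceLem}
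There exists $C=C(G)$ such that if $\lambda<n/C$, then for some $E\in\mathcal E$,
$$n'\ge n/2,\qquad Dk\le c\lambda,\qquad q\le2\lambda.$$
\end{lem}

\begin{proof}
Let $\eta=c^2/(4ND^2)$. By the definition of $\lambda$, there is $m$ with $\sharp S^{m+1}\le2\lambda\,\sharp S^m$. Proposition \ref{CosetProp} with $T=S$ and $Y=S^m$ gives $E$ with $q\le\eta n+2C_\eta\lambda$. For $C=2C_\eta/\eta$ we obtain $k<q\le2\eta n$, and in particular $n'\ge n/2$. By (\ref{GeneralEQ}),
$$\lambda^2\ge\frac{kn}{2N}\ge\frac{k^2}{4N\eta}=\Big(\frac{Dk}c\Big)^2,$$
and then $q\le\lambda+Dk\le2\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TorsionThm}(1)]
For $E$ as in Lemma \ref{ChoiceLem}, the inequality (\ref{GeneralEQ}) gives $n\le\lambda^2/\rho+Dq\le\lambda^2/\rho+2D\lambda$.
\end{proof}

The relative rank enters through the following observations.

\begin{lem}\label{RankLem}
If $H$ is torsion-free and $r=r(H)$, then $k\ge2r\ge2$, $l\ge r^2/2$ and $\sharp(S\setminus E)<q^2$.
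\end{lem}

\begin{proof}
Suppose that $KsK=Ks^{-1}K$ for some $s\in H\setminus K$, so that $sese'=1$ with $e,e'\in K$. Then $se$ exchanges $v_0$ and $sv_0$. Its square fixes both points, so $se$ is a nontrivial element of finite order, which is impossible. Hence the $k$ double cosets come in inverse pairs, and $H$ is generated by $K$ and $k/2$ elements. Thus $k\ge2r$, and $r\ge1$ as $H$ is non-elementary.

Let $\{c_1,\dots,c_m\}$ be a minimal subset of $S$ which generates $H$ together with $K$; then $m\ge r$. The double cosets of the elements $1$, $c_i$ and $c_ic_j$ $(i<j)$ are pairwise distinct. Indeed, an equality between two of them would be a relation containing some $c_i$ exactly once, contrary to minimality. So $l\ge\min\{kq,m(m+1)/2\}\ge r^2/2$.

Finally, the map $s\mapsto(sv_0,s^{-1}v_0)$ is injective on $H\setminus K$. If $s$ and $t$ have the same image, then $s^{-1}t$ fixes both $v_0$ and $t^{-1}v_0$, so it is trivial. Hence $\sharp(S\setminus E)\le(q-1)^2$.
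\end{proof}

\begin{proof}[Proof of Theorem \ref{RankThm}]
Assume that $\lambda<n/C$ and take $E$ from Lemma \ref{ChoiceLem}. The last two assertions follow from Lemma \ref{RankLem}, since $q>k$. We prove that
\begin{equation}\label{KeyEQ}
\lambda^2\ge2rn+cq\lambda.
\end{equation}
Note that $kn'=kn-Dkq\ge2rn-cq\lambda$. There are three cases.

If $q\ge2Dk$, then (\ref{ManyEQ}) gives $\lambda^2\ge2rn+(\frac12-c)q\lambda$.

If $\lambda^2\ge3rn$, then $\lambda^2-2rn\ge\lambda^2/3\ge q\lambda/6$.

Otherwise $q<2Dk$ and $kn/2\le\lambda^2<3rn$, so that $q<12Dr$. Then
$$\frac{l\,n'}{2\lambda}\ge\frac{r^2n}{8\lambda}\ge\frac{r\lambda}{24}\ge\frac{q\lambda}{288D}=2cq\lambda,$$
and (\ref{KeyEQ}) follows from (\ref{FewEQ}).

By (\ref{KeyEQ}), we have $\lambda-\sqrt{2rn}\ge(\lambda^2-2rn)/2\lambda\ge cq/2$, as required.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{MainThm}]
If $n\le C\lambda$, we are done, because $C\lambda-\lambda(\lambda-1)/2$ is bounded above in terms of $C$. Otherwise (\ref{KeyEQ}) holds. If $cq\ge1$, it gives $\lambda^2-\lambda\ge2n$. If $cq<1$, then $n\le n'+D/c$. Since $l\ge k\ge2$, the inequality (\ref{FewEQ}) gives $\lambda^2\ge2n'(1+1/\lambda)$. Therefore
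$$2n'\le\frac{\lambda^3}{\lambda+1}<\lambda^2-\lambda+1,$$
which completes the proof.
\end{proof}

\section{Sharpness of the bounds}\label{ExampleSection}

We bound growth rates from above by the following remark. If the series $\sum_{h\in H}z^{|h|}$ converges for some $0<z<1$, where $|h|$ is the word length for $S$, then $\lambda(H,S)\le1/z$.

\begin{proof}[Proof of the optimality in Theorem \ref{MainThm}]
Let $H=G=\langle a,b\mid a^2b^2=ba\rangle$. Setting $u=ab$ and $v=ba$ exhibits $G$ as the mapping torus of the automorphism $u\mapsto vu^{-1}$, $v\mapsto u$ of a free group. This is the fundamental group of the Gieseking manifold, a cusped hyperbolic $3$-manifold of finite volume (see \cite{Adams}). So $G$ is torsion-free and non-elementary relatively hyperbolic.

For $M\ge3$ let $S=\{a^{\pm1},\dots,a^{\pm M},b^{\pm1}\}$. The length of an element is the least value of $\sum\lceil|i_t|/M\rceil+\sum|j_t|$ over its expressions
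$$a^{i_0}b^{j_1}a^{i_1}\cdots b^{j_m}a^{i_m}$$
in which all exponents, except perhaps $i_0$ and $i_m$, are nonzero. Call an exponent $i$ of $a$ \emph{ordinary} if $0<|i|\le M-2$. Since $b^2=a^{-2}ba$, a shortest expression never has $b^{\pm2}$ between two ordinary exponents.

Give each syllable the weight $z^{\text{length}}$. The total weights of the ordinary powers of $a$, of its other nonzero powers, and of the powers $b^j$ with $j\ne0,\pm2$ are, respectively,
$$\alpha=2(M-2)z,\qquad\alpha'=4z+\frac{2Mz^2}{1-z},\qquad\beta=2z+\frac{2z^3}{1-z}.$$
Hence $\sum z^{|h|}$ converges if the transfer matrix
$$\begin{pmatrix}\beta\alpha&(\beta+2z^2)\alpha'\\(\beta+2z^2)\alpha&(\beta+2z^2)\alpha'\end{pmatrix}$$
has spectral radius less than $1$. Its determinant $-2z^2(\beta+2z^2)\alpha\alpha'$ is negative, so the condition is that $\operatorname{tr}-\det<1$.

If $z\le1/2$ and $Mz^2\le1$, then $z\alpha$ and $\alpha'$ are bounded, and
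$$\operatorname{tr}-\det\le\frac{4Mz^2}{1-z}+C_0z^2<\frac{(4M+C_0)z^2}{1-z}$$
for an absolute constant $C_0>0$. Take $z=1/x$, where $x>0$ solves $x(x-1)=4M+C_0$. Then the right side equals $1$, so $\lambda\le x$. Thus $\lambda(\lambda-1)\le4M+C_0\le2\sharp S+C_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{HypCor}]
The elementary subgroups of $H$ are its cyclic subgroups, so $r(H)=r$. The lower bound follows from Theorem \ref{RankThm}, whose first alternative gives a stronger bound once $n/r$ is large.

For the upper bound, let $a,c_1,\dots,c_r$ generate $H$, and let $S$ be the set (\ref{SafinEQ}) with $\sharp S=2M+2r\in\{n,n+1\}$. Its growth rate is at most that of the same set in the free group $\langle a\rangle*\langle c_1,\dots,c_r\rangle$. There the nontrivial elements of the two factors have total weights $2Mz/(1-z)$ and $2rz/(1-(2r-1)z)$. The growth series converges when the product of these weights is less than $1$. Hence
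$$\lambda(H,S)\le r+\sqrt{(r-1)^2+4rM}\le r+\sqrt{2rn}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{TorsionThm}(2)]
Here implied constants may depend on $H$. Put $\rho=\rho(H)$. The finite subgroups of members of $\mathcal E$ have bounded order. For parabolic subgroups this holds because they are virtually torsion-free and form finitely many conjugacy classes. For the groups $E(g)$ it follows from fact (a) in the proof of Lemma \ref{ProjLem}.

Suppose that $\sharp S$ is large and $\lambda\le\sqrt{\rho\,\sharp S}$. The subgroup $E$ given by assertion (1) satisfies $\sharp(E\cap H)\ge\sharp S/2\lambda$. So $E\cap H$ is infinite and $\rho(S,E)\ge\rho$. Assertion (1) now gives $\lambda_H(n)\ge\sqrt{\rho n}-O(1)$.

For the converse, choose $S_0$ and $E$ with $\rho(S_0,E)=\rho$ and $K=E\cap H$ infinite. Let $b_1,\dots,b_k$ represent the double cosets meeting $S_0\setminus K$, and put $K_i=K\cap b_iKb_i^{-1}$. Fix a finite set $\Phi\subset K$ which contains all the groups $K_i$ and $b_i^{-1}K_ib_i$ and satisfies $S_0\setminus K\subset\bigcup_i\Phi b_i\Phi$.

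The group $K$ is finitely generated and virtually nilpotent. By Pansu's theorem \cite{Pan}, the cardinality of its ball of radius $R$, in a fixed word metric, is asymptotic to a positive multiple of $R^p$ for some $p\ge1$. For large $n$, choose a symmetric set $A\subset K$ lying between two consecutive balls, with $n\le\sharp A\le n+1$. Then $\sharp(\Phi^2A\Phi^2)=(1+o(1))n$, and $\sharp(\Phi^2A^m\Phi^2)=O(m^pn)$ for $m\ge1$. So for $z$ of order $n^{-1/2}$,
$$\psi(z):=\sum_{m\ge0}\sharp(\Phi^2A^m\Phi^2)\,z^m=(1+o(1))\,nz.$$

Let $S=A\cup(S_0\setminus K)$. Every $h\in H$ can be written as $a_0s_1a_1\cdots s_ja_j$, with $s_t\in S_0\setminus K$, $a_t\in A^{m_t}$ and $|h|=j+\sum m_t$. Write each $s_t$ as an element of $\Phi b_{i_t}\Phi$. Then, working from left to right, move an element of $K_{i_t}$ across each $b_{i_t}$. We obtain
$$h=a_0'b_{i_1}a_1'\cdots b_{i_j}a_j',\qquad a_t'\in\Phi^2A^{m_t}\Phi^2,$$
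where for $t<j$ the element $a_t'$ belongs to a fixed transversal of $K/K_{i_{t+1}}$, and its whole coset lies in $\Phi^2A^{m_t}\Phi^2$. Since $\sum_i1/\sharp K_i=\rho$, it follows that
$$\sum_{h\in H}z^{|h|}\le\psi(z)\sum_{j\ge0}\big(\rho z\psi(z)\big)^j.$$
This converges if $\rho z\psi(z)<1$. Therefore $\lambda_H(n)\le(1+o(1))\sqrt{\rho n}$.

Finally, let $H$ be torsion-free and $r=r(H)$. Theorem \ref{RankThm} gives $\lambda_H(n)\ge\sqrt{2rn}$ for large $n$. Write $H=\langle K,c_1,\dots,c_r\rangle$ with $K$ elementary. By the minimality of $r$, the group $K$ is nontrivial, hence infinite. Choose $A\subset K$ as above and put $S=A\cup\{c_1^{\pm1},\dots,c_r^{\pm1}\}$. No rewriting is needed now, and the growth series converges if
$$2rz\sum_{m\ge0}\sharp(A^m)z^m=2rnz^2+O(z)$$
is less than $1$. For $1/z=\sqrt{2rn}+C_1$ we have $2rnz^2\le1-C_1z$, so this holds when the constant $C_1$ is large enough. Hence $\lambda_H(n)\le\sqrt{2rn}+O(1)$.
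\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} C. Adams, \emph{The noncompact hyperbolic $3$-manifold of minimal volume}, Proc. Amer. Math. Soc. \textbf{100} (1987), 601--606.

\bibitem{AL} G. Arzhantseva and I. Lysenok, \emph{A lower bound on the growth of word hyperbolic groups}, J. London Math. Soc. (2) \textbf{73} (2006), 109--125.

\bibitem{BE} I. Benjamini and R. Eldan, \emph{Convex hulls in the hyperbolic space}, Geom. Dedicata \textbf{160} (2012), 365--371.

\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 1--64.

\bibitem{Bow} B. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem{But} J. Button, \emph{Explicit Helfgott type growth in free products and in limit groups}, J. Algebra \textbf{389} (2013), 61--77.

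\bibitem{CDP} M. Coornaert, T. Delzant and A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math., vol. 1441, Springer, 1990.

\bibitem{CJY} Y. Cui, Y. Jiang and W. Yang, \emph{Lower bound on growth of non-elementary subgroups in relatively hyperbolic groups}, arXiv:2103.02304.

\bibitem{DS} T. Delzant and M. Steenbock, \emph{Product set growth in groups and hyperbolic geometry}, J. Topol. \textbf{13} (2020), 1183--1215.

\bibitem{FKT} K. Fujiwara, S. Kim and R. Tanaka, \emph{Small growth rates of free groups}, arXiv:2607.17444.

\bibitem{Kem} J. H. B. Kemperman, \emph{On complexes in a semigroup}, Indag. Math. \textbf{18} (1956), 247--254.

\bibitem{Kerr} A. Kerr, \emph{Product set growth in virtual subgroups of mapping class groups}, arXiv:2103.12643.

\bibitem{Pan} P. Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 415--445.

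\bibitem{Saf} S. Safin, \emph{Powers of sets in free groups}, Sb. Math. \textbf{202} (2011), 1661--1666.

\bibitem{WY} R. Wan and W. Yang, \emph{Uniform exponential growth for groups with proper product actions on hyperbolic spaces}, arXiv:2307.08400.

\end{thebibliography}

\end{document}
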